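\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Lo{\Lambda^p_u(w)}
\def\Lw{\Lambda^{p,\infty}_u(w)}

\begin{document}

\title[The Hilbert transform on weighted Lorentz spaces]{An elementary proof of the weak-type characterization for the Hilbert transform on weighted Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{26D10, 42A50}
\keywords{Weighted Lorentz spaces, Hilbert transform, $A_\infty$ weights, $B^*_\infty$ weights}

\begin{abstract}
Agora, Carro, and Soria proved that, for $0<p<\infty$, the Hilbert transform maps $\Lambda^p_u(w)$ into $\Lambda^{p,\infty}_u(w)$ exactly when $u\in A_\infty$, $w\in B^*_\infty$, and the Hardy--Littlewood maximal operator maps $\Lambda^p_u(w)$ into $\Lambda^{p,\infty}_u(w)$. We give a short proof of this theorem. The conditions on $u$ and $w$ are obtained together, by testing on explicit finite unions of intervals. No duality, interpolation, Hardy space theory or theory of Muckenhoupt weights is used.
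\end{abstract}


\maketitle

\section{Introduction and motivation}

The purpose of this paper is to give an elementary proof of the characterization, due to Agora, Carro, and Soria \cite{acs2}, of the weights for which
\begin{equation}\label{H}
H:\Lo\longrightarrow\Lw
\end{equation}
is bounded. Here $0<p<\infty$ and $H$ is the Hilbert transform,
$$
Hf(x)=\lim_{\varepsilon\to0^+}H_\varepsilon f(x),\qquad
H_\varepsilon f(x)=\frac1\pi\int_{|x-y|>\varepsilon}\frac{f(y)}{x-y}\,dy.
$$
The weights $u$ on $\R$ and $w$ on $[0,\infty)$ are locally integrable and positive almost everywhere. We put
$$
u(E)=\int_Eu(x)\,dx,\qquad W(t)=\int_0^tw(s)\,ds,\qquad W_u(E)=W(u(E)).
$$
If $f^*_u$ is the decreasing rearrangement of $f$ with respect to $u(x)\,dx$, the weighted Lorentz spaces in \eqref{H} (see \cite{crs}) are defined by the finiteness of
\begin{align*}
\|f\|_{\Lo}^p&=\int_0^\infty f^*_u(t)^pw(t)\,dt,\\
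\|f\|_{\Lw}^p&=\sup_{t>0}f^*_u(t)^pW(t)=\sup_{\lambda>0}\lambda^pW_u(\{|f|>\lambda\}).
\end{align*}
In particular, $\|\chi_E\|^p_{\Lo}=W_u(E)$.

The characterization involves the maximal operator $Mf(x)=\sup_{I\ni x}\frac1{|I|}\int_I|f|$ and two classes of weights. One writes $u\in A_\infty$ if there are $C,\delta>0$ such that
$$
\frac{u(S)}{u(I)}\le C\Big(\frac{|S|}{|I|}\Big)^\delta
$$
for all intervals $I$ and measurable sets $S\subset I$, and $w\in B^*_\infty$ if
$$
\int_0^tW(s)\,\frac{ds}s\le CW(t),\qquad t>0.
$$

Two cases of \eqref{H} are classical. For $w=1$ and $p\ge1$, the answer is $u\in A_p$, by the theorem of Hunt, Muckenhoupt, and Wheeden \cite{hmw} (see also \cite{cf}). For $u=1$, the problem was solved by Sawyer \cite{s2}, and Neugebauer \cite{n} expressed the solution by means of $B^*_\infty$. The case $u\in A_1$ was treated in \cite{acs1}, and the general result is the following.

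\begin{theorem}[{\cite[Theorem 1.1]{acs2}}]\label{main}
Let $0<p<\infty$. Then \eqref{H} is bounded if and only if

\noindent{\rm (i)} $u\in A_\infty$,

\noindent{\rm (ii)} $w\in B^*_\infty$, and

\noindent{\rm (iii)} $M:\Lo\to\Lw$ is bounded.
\end{theorem}

Condition (iii) was later described geometrically for $p>1$ in \cite{aacs,aac}. Related results on strong-type bounds in Banach lattices are due to Rutsky \cite{r}; they do not cover \eqref{H}.

The deepest part of the proof in \cite{acs2} is the necessity of (i). There, Cotlar's identity and interpolation are used to raise the exponent. Duality, the description of the associate space of $\Lw$ and properties of $B_p$ weights then give $\int_I|H(u\chi_I)|\le Cu(I)$. The maximal characterization of $H^1$ allows one to replace $H$ by $M$, and the Fujii--Wilson characterization of $A_\infty$ concludes the argument. Conditions (ii) and (iii) are derived afterwards, with the help of (i).

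We replace this chain by one observation. For every finite union of intervals $S$ there is another one, $E$, with $|E|=N|S|$ and $|H\chi_E|>\frac1\pi\log(1+N)$ on $S$. For a large fixed $N$, \eqref{H} forces $W_u(S)\le\frac12W_u(E)$. Iteration shows that $W_u(S)/W_u(I)$ decays like a power of $|S|/|I|$, and both (i) and (ii) can be read off from this. Condition (iii) follows by differentiating $Hg$ off the support of $g$. For the converse we apply $W$ directly to the good-$\lambda$ inequality of Coifman and Fefferman. This avoids the rearrangement inequality of Bagby and Kurtz, the estimates for the conjugate Hardy operator, and the density theorem used in \cite{acs2}.

Besides basic measure theory and the finite Vitali covering lemma, we use only the following unweighted facts \cite[Chapter 3, Section 4]{bs}: if $f\in L^1(\R)$, then $Hf$ exists almost everywhere, and $H^*f=\sup_{\varepsilon>0}|H_\varepsilon f|$ satisfies
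\begin{equation}\label{weak11}
|\{H^*f>\lambda\}|\le \frac C\lambda\|f\|_{L^1},\qquad\lambda>0.
\end{equation}

\begin{remark}
Several ingredients are known. The construction of $E$ (Lemma \ref{test}) is the Stein--Weiss computation \cite{sw} of the level sets of $H\chi_E$, read backwards. Such sets were used by Karagulyan \cite{k} to study exceptional sets, and a version on the circle is \cite[Lemma 3.2]{ks}. The idea of testing a weighted inequality on a bounded function whose transform is logarithmically large on a given set occurs in the work of Muckenhoupt \cite{m} and Sawyer \cite{s1} on the $C_p$ condition. The first inequality in \eqref{two} below was shown to be necessary in \cite{acs1}, and Proposition \ref{separate} is a quantitative relative of \cite[Proposition 2.7]{acs2}. The covering and the use of monotonicity in Theorem \ref{HM} come from \cite[Lemma 3.8 and Theorem 3.9]{acs2}. Our contribution is the direct route to (i) and (ii), together with the shortening of the other two steps.
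\end{remark}

Intervals are bounded and open, and $cI$ is the interval concentric with $I$ of length $c|I|$. We write $A\lesssim B$ if $A\le CB$, with $C$ depending only on $p$, $u$ and $w$. The notation $w\in\Delta_2$ means that $W(2t)\lesssim W(t)$; this property is not assumed in advance. Note that $W_u$ is monotone and passes to the limit along increasing sequences of sets.

\section{Some facts about the weights}

The hypotheses on $H$ and $M$ give information about the composition $W_u$. The next lemma lets us separate $W$ from $u$.

\begin{lemma}\label{slide}
Let $u\notin L^1(\R)$, $t>0$ and $0<\theta\le1$. There are an interval $I$ and a measurable set $S\subset I$ with $u(I)=t$, $u(S)=\theta t$ and $|S|=\theta|I|$.
\end{lemma}

\begin{proof}
Choose $I$ with $u(I)=t$ and join its endpoints to form a circle. The $u$-measure of an arc of length $\theta|I|$ is a continuous function of its position, whose mean value is $\theta t$ by Fubini's theorem. Hence it equals $\theta t$ for some arc $S$.
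\end{proof}

\begin{proposition}\label{separate}
Suppose that there is $\alpha>0$ such that
\begin{equation}\label{two}
\Big(\frac{|S|}{|I|}\Big)^p\lesssim\frac{W_u(S)}{W_u(I)}\lesssim\Big(\frac{|S|}{|I|}\Big)^\alpha
\end{equation}
for all intervals $I$ and measurable sets $S\subset I$. Then $w\in B^*_\infty\cap\Delta_2$ and
\begin{equation}\label{utwo}
\Big(\frac{|S|}{|I|}\Big)^{p/\alpha}\lesssim\frac{u(S)}{u(I)}\lesssim\Big(\frac{|S|}{|I|}\Big)^{\alpha/p}.
\end{equation}
In particular, $u\in A_\infty$.
\end{proposition}

\begin{proof}
Fixing $S=(0,1)$ and letting $I$ increase to $\R$, we see that $W_u(I)\to\infty$, so $u\notin L^1(\R)$. For the sets of Lemma \ref{slide}, \eqref{two} reads
\begin{equation}\label{wtwo}
\theta^p\lesssim\frac{W(\theta t)}{W(t)}\lesssim\theta^\alpha,\qquad t>0,\quad0<\theta\le1.
\end{equation}
The first inequality gives $w\in\Delta_2$. The second, integrated against $d\theta/\theta$, gives $w\in B^*_\infty$. Finally, given $S\subset I$ with $|S|>0$, take $t=u(I)$ and $\theta=u(S)/u(I)$. The middle terms of \eqref{two} and \eqref{wtwo} then coincide, so $(|S|/|I|)^p\lesssim\theta^\alpha$ and $\theta^p\lesssim(|S|/|I|)^\alpha$. This is \eqref{utwo}.
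\end{proof}

For the converse we need the following counterpart of \eqref{wtwo}.

\begin{lemma}\label{wsuff}
If {\rm (i)}, {\rm (ii)} and {\rm (iii)} hold, then $w\in\Delta_2$ and there is $\eta>0$ such that $W(2\eta t)\le2^{-p-1}W(t)$ for all $t>0$.
\end{lemma}

\begin{proof}
Fixing $S$ and enlarging $I$ in the definition of $A_\infty$, we get $u\notin L^1(\R)$. Take $S\subset I$ as in Lemma \ref{slide}, with $\theta=1/2$. Since $M\chi_S\ge1/2$ on $I$, (iii) gives $W(t)\lesssim W(t/2)$. The second assertion follows from (ii), because
$$
W(\theta t)\log\frac1\theta\le\int_{\theta t}^tW(s)\,\frac{ds}s\lesssim W(t),\qquad 0<\theta<1.
$$
\end{proof}

\section{Main results}

We call a set \emph{elementary} if it is a nonempty finite union of intervals with pairwise disjoint closures.

\begin{lemma}\label{test}
For every elementary set $S$ and every $N>0$, there is an elementary set $E\subset(\inf S,\,\sup S+|E|)$ such that
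$$
|E|=N|S|\qquad\text{and}\qquad|H\chi_E|>\frac1\pi\log(1+N)\quad\text{on }S.
$$
\end{lemma}

\begin{proof}
Write $S=\bigcup_{j=1}^n(a_j,b_j)$, with $a_1<b_1<\dots<a_n<b_n$, and set $a_{n+1}=\infty$. Consider the monic polynomials of degree $n$
$$
P(x)=\prod_{j}(x-a_j),\qquad Q(x)=\prod_{j}(x-b_j),\qquad R=(1+N)Q-NP.
$$
On $(b_j,a_{j+1})$, the quotient $P/Q$ goes from $+\infty$ to $0$ if $j<n$, and from $+\infty$ to $1$ if $j=n$. It therefore takes the value $1+1/N$ at some $c_j\in(b_j,a_{j+1})$, and so $R(x)=\prod_j(x-c_j)$.

Let $E=\bigcup_j(b_j,c_j)$. This set is elementary and is contained in $(a_1,b_n+|E|)$. Comparing the coefficients of $x^{n-1}$ in $R-Q=N(Q-P)$, we find
$$
|E|=\sum_j(c_j-b_j)=N\sum_j(b_j-a_j)=N|S|.
$$
Finally, if $x\in S$, then $P(x)/Q(x)<0$, and hence
$$
-\pi H\chi_E(x)=\sum_j\log\Big|\frac{x-c_j}{x-b_j}\Big|
=\log\Big|1+N-N\frac{P(x)}{Q(x)}\Big|>\log(1+N).
$$
\end{proof}

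\begin{theorem}\label{Htwo}
If \eqref{H} is bounded, then \eqref{two} holds for some $\alpha>0$.
\end{theorem}

\begin{proof}
Let $A$ be the norm of \eqref{H}. For bounded measurable sets $E$, $F$ and $\lambda>0$,
\begin{equation}\label{restricted}
|H\chi_E|>\lambda\ \text{ on }F\quad\Longrightarrow\quad W_u(F)\le(A/\lambda)^p\,W_u(E).
\end{equation}
Let $S\subset I$ with $|S|>0$, and let $J$ be an interval adjacent to $I$ with $|J|=|I|$. Then $|H\chi_J|>1/(2\pi)$ on $I$, and $|H\chi_S|>|S|/(2\pi|I|)$ on $J$. Thus
$$
W_u(I)\lesssim W_u(J)\lesssim\Big(\frac{|I|}{|S|}\Big)^pW_u(S),
$$
which is the first inequality in \eqref{two}. In particular, $W_u(5I)\lesssim W_u(I)$.

For the second inequality we may assume that $S$ is elementary. Indeed, there are elementary sets $S'\subset I$ with $|S\triangle S'|\to0$, and then $u(S')\to u(S)$. Fix $N\ge2$ so large that $(\pi A/\log(1+N))^p\le1/2$. Starting from $S_0=S$ and applying Lemma \ref{test} and \eqref{restricted} repeatedly, we obtain elementary sets $S_1,S_2,\dots$ with
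$$
|S_i|=N^i|S|,\qquad W_u(S_{i-1})\le\tfrac12W_u(S_i),
$$
and $S_i\subset(\inf I,\,\sup I+|S_1|+\dots+|S_i|)$. Let $k\ge0$ be the largest integer with $N^k|S|\le|I|$. Then $|S_1|+\dots+|S_k|\le2|I|$, so $S_k\subset5I$ and
$$
W_u(S)\le2^{-k}W_u(5I)\lesssim2^{-k}W_u(I).
$$
Since $N^{-k-1}<|S|/|I|$, we have $2^{-k}<2(|S|/|I|)^\alpha$ with $\alpha=\log2/\log N$.
\end{proof}

We turn to the maximal operator.

\begin{theorem}\label{HM}
If \eqref{H} is bounded, then so is $M:\Lo\to\Lw$.
\end{theorem}

\begin{proof}
By Theorem \ref{Htwo} and Proposition \ref{separate}, $w\in\Delta_2$ and \eqref{utwo} holds. By monotone convergence, it is enough to consider bounded functions $f\ge0$ in $\Lo$. Let $\lambda>0$, and cover a compact set $K\subset\{Mf>\lambda\}$ by finitely many intervals on which the mean of $f$ exceeds $\lambda$. Vitali's lemma, applied to their triples, selects $I_1,\dots,I_m$ among them such that the $3I_j$ are disjoint and $K\subset\bigcup_j9I_j$. Put
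$$
g=f\chi_{\bigcup_jI_j},\qquad\Omega=\Big\{|Hg|>\frac\lambda{16\pi}\Big\}.
$$
Let $J_j$ be the right-hand third of $3I_j$. Since $g$ vanishes on $J_j$, the function $Hg$ is differentiable there, and
$$
-(Hg)'(x)=\frac1\pi\int_\R\frac{g(y)}{(x-y)^2}\,dy\ge\frac1{4\pi|I_j|^2}\int_{I_j}f(y)\,dy\ge\frac\lambda{4\pi|I_j|},\qquad x\in J_j.
$$
Consequently $|J_j\setminus\Omega|\le|I_j|/2$, that is, $|J_j\cap\Omega|\ge|9I_j|/18$. By \eqref{utwo},
$$
u(K)\le\sum_ju(9I_j)\lesssim\sum_ju(J_j\cap\Omega)\le u(\Omega).
$$
Using $w\in\Delta_2$ and \eqref{H}, we get
$$
\lambda^pW_u(K)\lesssim\lambda^pW_u(\Omega)\lesssim\|g\|^p_{\Lo}\le\|f\|^p_{\Lo}.
$$
It remains to let $K$ increase to the open set $\{Mf>\lambda\}$.
\end{proof}

The converse rests on the classical good-$\lambda$ inequality of Coifman and Fefferman \cite{cf}. We recall its standard proof, which uses only \eqref{weak11} and the definition of $A_\infty$.

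\begin{lemma}\label{good}
Let $u\in A_\infty$ and $\eta>0$. There is $\gamma>0$ such that, for all compactly supported $f\in L^1(\R)$ and all $\lambda>0$,
$$
u(\{H^*f>2\lambda\})\le\eta\,u(\{H^*f>\lambda\})+u(\{Mf>\gamma\lambda\}).
$$
\end{lemma}

\begin{proof}
The set $\{H^*f>\lambda\}$ is bounded, and it is open because each $H_\varepsilon f$ is continuous. It suffices to show that $u(I\cap\{H^*f>2\lambda\})\le\eta\,u(I)$ for each of its components $I=(a,a+\ell)$ that contains a point $z$ with $Mf(z)\le\gamma\lambda$.

Let $f_1=f\chi_{[a-2\ell,a+2\ell]}$ and $f_2=f-f_1$. Then $\|f_1\|_{L^1}\le4\ell\gamma\lambda$ and $H^*f_2(a)\le H^*f(a)\le\lambda$. If $x\in I$ and $|y-a|>2\ell$, both $|y-x|$ and $|y-z|$ lie between $\frac12|y-a|$ and $\frac32|y-a|$. Separating the points $y$ for which both, or only one, of $|y-x|$ and $|y-a|$ exceed $\varepsilon$, we get
\begin{align*}
|H_\varepsilon f_2(x)-H_\varepsilon f_2(a)|
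&\lesssim\int_{|y-z|>\ell}\frac{\ell\,|f(y)|}{|y-z|^2}\,dy+\frac1\varepsilon\int_{|y-z|\le3\varepsilon}|f(y)|\,dy\\
&\lesssim Mf(z)\le\gamma\lambda.
\end{align*}
For small $\gamma$ we thus have $H^*f_2\le3\lambda/2$ on $I$, and \eqref{weak11} gives
$$
|I\cap\{H^*f>2\lambda\}|\le|\{H^*f_1>\lambda/2\}|\lesssim\gamma|I|.
$$
Hence $u(I\cap\{H^*f>2\lambda\})\le C\gamma^\delta u(I)$, and we choose $\gamma$ with $C\gamma^\delta\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If \eqref{H} is bounded, then (i) and (ii) follow from Theorem \ref{Htwo} and Proposition \ref{separate}, and (iii) is Theorem \ref{HM}.

Conversely, assume (i), (ii) and (iii), and let $f\in\Lo$, $f\ne0$. Then $f$ is locally integrable, since otherwise $Mf\equiv\infty$. We shall prove that $Hf$ exists almost everywhere and that
\begin{equation}\label{Hstar}
\|H^*f\|_{\Lw}\lesssim\|f\|_{\Lo}.
\end{equation}

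Suppose first that $f$ is supported in $[-r,r]$, and set $\Phi(\lambda)=\lambda^pW_u(\{H^*f>\lambda\})$. Take $\eta$ from Lemma \ref{wsuff}, so that
$$
W(\eta s+t)\le W(2\eta s)+W(2t)\le2^{-p-1}W(s)+CW(t),\qquad s,t\ge0.
$$
Applying $W$ to the inequality of Lemma \ref{good} and using (iii), we obtain
\begin{equation}\label{rec}
\Phi(2\lambda)\le\tfrac12\Phi(\lambda)+C_0\|f\|^p_{\Lo},\qquad\lambda>0,
\end{equation}
with $C_0$ independent of $f$ and $\lambda$. Now $Mf(x)\ge\|f\|_{L^1}/(4r)$ for $|x|<2r$, while
$$
H^*f(x)\le\frac{\|f\|_{L^1}}{\pi(|x|-r)}\le\frac{\|f\|_{L^1}}{|x|+r}\le Mf(x),\qquad|x|\ge2r.
$$
Hence $\{H^*f>\lambda\}\subset\{Mf>\lambda\}$ for $0<\lambda<\|f\|_{L^1}/(4r)$. For these $\lambda$, (iii) gives $\Phi(\lambda)\le2C_0\|f\|^p_{\Lo}$, after enlarging $C_0$ if necessary. By \eqref{rec}, this bound passes from $\lambda$ to $2\lambda$. It therefore holds for all $\lambda>0$, which is \eqref{Hstar}.

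For general $f$, let $g_n(y)=|f(y)|\operatorname{sgn}(y)\chi_{\{2<|y|<n\}}(y)$. Then
$$
\pi H^*g_n(x)\ge\int_{2<|y|<n}\frac{|f(y)|}{1+|y|}\,dy,\qquad|x|<1,
$$
so \eqref{Hstar}, applied to $g_n$, shows that $\int_\R|f(y)|(1+|y|)^{-1}dy<\infty$. Thus the integrals defining $H_\varepsilon f$ converge absolutely. Put $f_n=f\chi_{(-n,n)}\in L^1(\R)$. If $|x|<n$, then $H_\varepsilon(f-f_n)(x)$ is constant for small $\varepsilon$, and so $Hf$ exists almost everywhere. Moreover, $H_\varepsilon f_n\to H_\varepsilon f$ pointwise for each $\varepsilon$, whence
$$
\{H^*f>\lambda\}\subset\bigcup_m\bigcap_{n\ge m}\{H^*f_n>\lambda\}.
$$
The union is increasing and $|f_n|\le|f|$, so \eqref{Hstar} for the functions $f_n$ implies \eqref{Hstar} for $f$. Since $|Hf|\le H^*f$, the proof is complete.
\end{proof}

\begin{remark}
By \eqref{Hstar}, the same three conditions characterize the boundedness of $H^*:\Lo\to\Lw$, which is \cite[Theorem 3.10]{acs2}. Also, Theorem \ref{Htwo} uses the hypothesis only through \eqref{restricted}. Hence $u\in A_\infty$ and $w\in B^*_\infty$ are already necessary for the restricted inequality $\|H\chi_E\|_{\Lw}\lesssim\|\chi_E\|_{\Lo}$.
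\end{remark}

\end{document}
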